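# The asymptotics of Welschinger invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** In his ICM 2010 address, Welschinger asked for the large-degree asymptotics of his invariants of the projective plane and of the ellipsoid when at most one point constraint is real. We answer this question. Up to an explicit power of the degree and a nonzero constant, these invariants are asymptotic to the square root of the number of complex rational curves. For totally real configurations in the plane we obtain a closed formula and exact asymptotics. The proofs rest on reconstruction from the open WDVV equations.

## 1. Introduction

Let $N_d$ be the number of complex rational plane curves of degree $d$ through $3d-1$ generic points. Suppose the points consist of $r$ real points and $l$ conjugate pairs, so that $r+2l=3d-1$. The Welschinger invariant $\chi^d_r$ counts the real curves among them, with sign $(-1)^{\#\text{isolated real nodes}}$ [W1]. Write $W_d=\chi^d_{3d-1}$.

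For the ellipsoid, let $\chi^d_{\rm ell}$ be the invariant of bidegree $(d,d)$ with one real point, which is the least possible number. Let $M_n$ be the number of complex rational curves in $\mathbb P^1\times\mathbb P^1$ of total degree $n$, summed over bidegrees, through $2n-1$ generic points.

### Previous results

The complex asymptotics are known:
$$N_d=(C+O(1/d))\,(3d-1)!\,\varrho^{-d}d^{-7/2},\qquad \varrho\approx7.246. \tag{1}$$
This was stated by Di Francesco and Itzykson [DI] and proved by Tian and Wei [TW]. Guo, Tian and Xu recently extended it to all genera [GTX]. Throughout, $C$ denotes positive constants that may differ from formula to formula.

For totally real configurations, Itenberg, Kharlamov and Shustin proved that $W_d>0$ and $\log W_d\sim\log N_d\sim 3d\log d$ [IKS1, IKS2]. Their logarithmic equivalence requires all or almost all of the points to be real.

For $r\le1$, Welschinger proved [W2, Theorem 1.1 and Corollary 1.3] that
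$$(-1)^{(d-1)(d-2)/2}\chi^d_r\ge0, \tag{2}$$
and that $|\chi^d_r|$ equals the minimal number of real rational curves through a generic configuration. He also proved divisibility by large powers of $2$ and noted non-vanishing for $d\ge5$. Recursions computing these invariants appear in [W2, ABL, HS, CZ].

In [W3, §1.4], after computing examples for the plane and the ellipsoid, he asked:

> *Quelle est l'asymptotique de l'invariant $\chi^d_r$, $r\le1$, calculé ici ?*

To my knowledge, not even the logarithmic asymptotics had been determined.

### New results

**Theorem 1.** For each fixed $r\ge0$ there is a real constant $c_r$ such that, as $d\to\infty$ with $d\not\equiv r \pmod 2$,
$$(-1)^{(d-1)(d-2)/2}\chi^d_r=\big(c_r+O(1/d)\big)\sqrt{\frac{N_d}{d^{\,r+1}}}.$$
Moreover, $c_0>0$ and $c_1>0$.

Thus for $r\le1$ the minimal number of real rational curves is asymptotic to $c_r\sqrt{N_d/d^{r+1}}$. Its logarithm is $\frac32d\log d+O(d)$, half the totally real value. We do not decide whether $c_r\neq0$ for $r\ge2$.

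**Theorem 2.** For the ellipsoid,
$$(-1)^{d-1}\chi^d_{\rm ell}=\big(C+O(1/d)\big)\frac{\sqrt{M_{2d}}}{d}.$$
Here $M_n=(C+O(1/n))(2n-1)!\,\tilde\varrho^{\,-n}n^{-7/2}$ for some $\tilde\varrho>0$.

**Theorem 3.** The power series
$$g(s)=\sum_{d\ge1}W_d\frac{s^{3d-2}}{(3d-2)!},\qquad f(z)=\sum_{n\ge0}(-1)^n\big((2n-1)!!\big)^3\frac{z^{3n+1}}{(3n+1)!}$$
are inverse under composition. Let $\eta$ be Dedekind's function, and put
$$R=2\pi\max_{u\ge\sqrt3/2}\big(u^2-\tfrac34\big)\big|\eta(-\tfrac12+iu)\big|^4\approx2.568.$$
Then
$$W_d=\big(C+O(1/d)\big)(3d-1)!\,R^{-3d}d^{-5/2}.$$
Furthermore $\varrho<R^3$, so $W_d/N_d$ decays exponentially. Numerically, $\varrho/R^3\approx0.428$.

### Method

We start from the mechanism of the second reconstruction theorem of Blumberg and Tukachinsky [BT]. A nonzero invariant with interior constraints lets open WDVV, read in a higher degree, determine the invariants with boundary constraints. For the plane this device goes back to Solomon; see [CZ, §3].

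We use it as a uniqueness theorem to identify the Welschinger potential with the Legendre transform of a solution of a *linear* system. The linear system then allows us to locate the singularities of the potential.

The construction of superpotentials by inverting periods is due to Dubrovin [D]. Links between open WDVV, superpotentials and canonical coordinates appear in [Alc, Alm, BB]. The modular description of the periods of $\mathbb P^2$ is due to Milanov [M]; we rederive the part we need.

## 2. The equations

We treat the two surfaces together. Put $(m,\nu,\mu)=(3,2,\frac32)$ for the plane and $(m,\nu,\mu)=(2,\sqrt2,\sqrt2)$ for the quadric, so that $\mu\nu=m$. Define
$$\Gamma(x,t)=\sum_{n\ge1}G_ne^{\nu nx}t^{mn-1},\qquad G_n=\frac{2^{mn-4}N_n}{(mn-1)!},$$
with $M_n$ in place of $N_n$ for the quadric. The values of $(G_1,G_2,G_3)$ are $(\frac14,\frac1{30},\frac1{105})$ and $(\frac12,\frac16,\frac1{15})$ respectively.

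The series $\Gamma$ is a rescaling of the quantum part of the Gromov–Witten potential, restricted for the quadric to symmetric classes. It satisfies the WDVV equation [KM]
$$\Gamma_{ttt}=\Gamma_{xxt}^2-\Gamma_{xxx}\Gamma_{xtt}. \tag{3}$$

For the plane, set
$$\Omega(s,x,t)=\sum\chi^d_r\,e^{dx}\frac{s^r(-t)^l}{r!\,l!}=e^x\Big(\frac{s^2}2-t\Big)+\cdots.$$
Solomon's relations were proved by Chen [C]. They are the first two real recursions of [CZ, §3], and in generating-function form they read
$$\Omega_{xx}\Omega_{ss}=\Omega_{sx}^2+\Omega_{st}+\Gamma_{xxx}\Omega_{sx}-\Gamma_{xxt}, \tag{A}$$
$$\Omega_{tt}+(\Gamma_{xxx}+\Omega_{sx})\Omega_{xt}=(\Gamma_{xxt}+\Omega_{st})\Omega_{xx}. \tag{B}$$

For the ellipsoid, set $Y=\sum_d(-1)^{d-1}\chi^d_{\rm ell}\,e^{\nu dx}t^{2d-1}/(2d-1)!$. The first recursion of [CZ, §4.1], with one real point, reads
$$Y_x^2+Y_t+\Gamma_{xxx}Y_x-\Gamma_{xxt}=0. \tag{E}$$

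Two standard analytic facts will be used repeatedly.

- *Pringsheim's theorem:* a power series with nonnegative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence.
- If a solution of an ODE has a limit along a segment, and the ODE is holomorphic at the limit point, then the solution continues holomorphically through that point.

## 3. The closed potential

For the plane, this section is close to [TW, GTX]. We give the proofs because we need the formulas, and also the case of the quadric.

### 3.1. The dominant singularity

Put $t=1$ and $X=e^{\nu x}$, and write $'=d/dx$. Define
$$\alpha=\sum\nu^2n^2G_nX^n,\qquad \beta=\sum2\nu n(mn-1)G_nX^n,\qquad \gamma=\sum3(mn-1)(mn-2)G_nX^n.$$
Then
$$a:=\Gamma_{xxx}=\alpha',\qquad b:=\Gamma_{xxt}=\mu a-\alpha,\qquad \Gamma_{xtt}=\mu b-\beta,\qquad \Gamma_{ttt}=\mu\Gamma_{xtt}-\gamma.$$
Set
$$\Pi=\alpha^2+\mu^2\alpha+\mu\beta+\gamma,\qquad \kappa=\mu^3+\mu\alpha-\beta=\mu^3-\sum\nu n(mn-2)G_nX^n.$$
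Equation (3) and the definitions give
$$\kappa\alpha'=\Pi,\qquad \beta'=2(\mu\alpha'-\alpha),\qquad \gamma'=3(\mu^2\alpha'-\mu\alpha-\beta). \tag{4}$$

Let $X_c=e^{\nu x_c}$ be the radius of convergence of $\alpha$. By (3), the numbers $u_n=n^3G_n$ satisfy $u_n\le C\sum_{0<i<n}u_iu_{n-i}$ for $n\ge2$. Comparison with the Catalan numbers gives $X_c>0$.

On $(0,X_c)$ we have $\kappa=\Pi/\alpha'>0$. Hence $X_c<\infty$ and $\sum n^2G_nX_c^n<\infty$. So $\alpha,\beta,\gamma$ converge absolutely on the closed disc $|X|\le X_c$.

Since $G_2,G_3>0$, we have $\operatorname{Re}\kappa(X)>\kappa(X_c)\ge0$ at every point $X\ne X_c$ of the closed disc. By (4), the functions $\alpha,\beta,\gamma$ continue across all such points. Pringsheim's theorem then forces $\kappa(X_c)=0$.

Near $X_c$ we use $\alpha$ as the independent variable:
$$\frac{dx}{d\alpha}=\frac\kappa\Pi,\qquad \frac{d\beta}{d\alpha}=2\mu-\frac{2\alpha\kappa}\Pi,\qquad \frac{d\gamma}{d\alpha}=3\mu^2-\frac{3(\mu\alpha+\beta)\kappa}\Pi.$$
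Since $\Pi(X_c)>0$, the functions $x,\beta,\gamma$ are holomorphic in $\alpha$ at $\alpha_c=\alpha(X_c)$. *A dot will denote $d/d\alpha$ evaluated at $\alpha_c$.* Then
$$\dot x=0,\qquad \dot\beta=2\mu,\qquad \dot\gamma=3\mu^2,\qquad \dot\kappa=-\mu. \tag{5}$$
Consequently
$$x_c-x=\frac{\mu}{2\Pi(X_c)}(\alpha-\alpha_c)^2+\cdots.$$
So $\alpha$ is a convergent series in $\sqrt{X_c-X}$ with negative linear coefficient.

Call a series $\Phi=e^{\epsilon x}\sum\Phi_nX^n$ **admissible** if it has the following three properties.

- It converges for $|X|<X_c$.
- It continues across every boundary point other than $X_c$.
- Near $x_c$, it is a holomorphic function of $\alpha$ at $\alpha_c$.

The transfer theorem of singularity analysis [FS, Chapter VI] gives, for admissible $\Phi$,
$$\Phi_n=\big(C\,\dot\Phi+O(1/n)\big)X_c^{-n}n^{-3/2}. \tag{6}$$
Taking $\Phi=\alpha$ proves (1) with $\varrho=8X_c$. For the quadric it proves the formula for $M_n$, with $\tilde\varrho=4X_c$.

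### 3.2. Eigenvalues

Let $(z,x,t)$ be coordinates on $\mathbb C^3$ with respect to a basis $\mathbf 1,h,p$. By (3), the commutative product with unit $\mathbf 1$ given by
$$h*h=p+\Gamma_{xxx}h+\Gamma_{xxt}\mathbf 1,\qquad h*p=\Gamma_{xxt}h+\Gamma_{xtt}\mathbf 1,\qquad p*p=\Gamma_{xtt}h+\Gamma_{ttt}\mathbf 1$$
is associative. Let $\mathsf C_v$ be multiplication by $v$, and put
$$E=z\mathbf 1+\mu h-tp,\qquad U=\mathsf C_E,\qquad \Theta=\operatorname{diag}(1,0,-1).$$
For constant vectors $v,w$, the definition of the product and the homogeneity of $\Gamma$ give
$$\partial_v\mathsf C_w=\partial_w\mathsf C_v,\qquad \partial_vU=\mathsf C_v+[\Theta,\mathsf C_v]. \tag{7}$$
Consider the symmetric pairing whose nonzero entries are $(\mathbf 1,p)=(h,h)=1$. For it, $U$ is self-adjoint and $\Theta$ is skew-adjoint.

At $t=1$ we have
$$U=\begin{pmatrix}z&\beta&\gamma\\ \mu&z+\alpha&\beta\\-1&\mu&z\end{pmatrix}.$$
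With $Q(z)=z^2-\mu^2z+\gamma-\mu\beta$, its determinant is
$$\begin{aligned}\Delta(z)&=z^3+\alpha z^2+(\gamma-2\mu\beta)z+(\mu^2+\alpha)\gamma-\beta^2\\ &=(z+\mu^2+\alpha)\,Q(z)+\kappa\,(\mu z+\beta).\end{aligned} \tag{8}$$

**Lemma 4.** Every simple root $\zeta(x)$ of $\Delta$ satisfies
$$\zeta'^2+(\mu+a)\zeta'-\zeta-b=0,\qquad \kappa\zeta'=-Q(\zeta). \tag{9}$$
All roots are simple for $0<|X|\le X_c$. On $(0,X_c]$, exactly one root is real for the plane, and all three are real for the quadric.

*Proof.* Let $u$ be a simple eigenvalue of $U$, with spectral projector $P$. Since $P$ commutes with every $\mathsf C_v$, equation (7) gives
$$\partial_vu=\operatorname{tr}(P\,\partial_vU)=\operatorname{tr}(P\mathsf C_v).$$
Hence $du$ is an algebra homomorphism to $\mathbb C$.

By homogeneity, $u=z-t^{-1}\zeta(x+\mu\log t)$. So at $t=1$ we have $du(h)=-\zeta'$ and $du(p)=\zeta-\mu\zeta'$. Applying $du$ to
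$$h*h=p+ah+b\mathbf 1,\qquad (\mu h-p)^{*2}=\mu^2p+(\mu\alpha-\beta)h+(\mu\beta-\gamma)\mathbf 1$$
gives (9).

Let $\mathfrak d$ be the discriminant of $\Delta$. By (8), its leading term at $X=0$ is $-27(27X/8)^2$ for the plane and $256X^3$ for the quadric. The second equation in (9) gives
$$\kappa\,\mathfrak d'=(4\alpha+6\mu^2)\,\mathfrak d,\qquad\text{equivalently}\qquad \Pi\,\frac{d\mathfrak d}{d\alpha}=(4\alpha+6\mu^2)\,\mathfrak d.$$
The first form is a regular linear equation for $X\ne0,X_c$, and the second is regular at $X_c$. So $\mathfrak d$ has no zero on the punctured closed disc. In particular its sign on $(0,X_c]$ is constant. ∎

## 4. The ellipsoid: proof of Theorem 2

Put $B(x)=Y(x,1)$. Since $Y_t=\mu B'-B$ at $t=1$, equation (E) is the first equation of (9) with $\zeta=B$. That equation has only one solution in $X\,\mathbb C[[X]]$, because it expresses $(2n-1)$ times the $n$th coefficient in terms of earlier ones.

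By (8), $X^{-2}\Delta(Xy)=4-4y+O(X)$. So $\Delta$ has a holomorphic root $X+O(X^2)$, and by Lemma 4 this root is $B$. The roots remain simple on the punctured closed disc, so $B$ is admissible. The other two roots are asymptotic to $\pm2\sqrt X$ as $X\to0$. Hence $B$ is the middle root throughout $(0,X_c]$.

At $X_c$, the roots of $\Delta$ are $-\mu^2-\alpha$ and the two roots of $Q$, whose sum is $\mu^2$. Using $\kappa=0$ we find
$$Q(-\mu^2-\alpha)=(\mu^2+\alpha)^2+\gamma>0.$$
So $-\mu^2-\alpha$ is the smallest root. It follows that $Q(B)=0$ and $B<\mu^2/2$ at $X_c$.

The function $\kappa$ has a simple zero at $\alpha_c$, so $B'=-Q(B)/\kappa$ is admissible too. Rewrite the first equation of (9) as
$$(B'-\mu)\big(\Pi+\kappa(B'+2\mu)\big)=\kappa\,(B-2\mu^2-\alpha).$$
Then $B'=\mu$ at $X_c$, and (5) gives
$$\frac{dB'}{d\alpha}(\alpha_c)=\frac{\mu(2\mu^2+\alpha-B)}{\Pi}\bigg|_{X_c}>0.$$
By (6),
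$$(-1)^{d-1}\chi^d_{\rm ell}=(C+O(1/d))\,(2d-1)!\,X_c^{-d}d^{-5/2}.$$
Stirling's formula and the asymptotics of $M_{2d}$ complete the proof. ∎

## 5. Linearizing the equations of the plane

From now on $\mu=\frac32$ and $X=e^{2x}$.

Consider series in the monomials $e^{dx}s^rt^l$ with $d=(r+2l+1)/3$, where the degree $d$ need not be an integer. Call such a series *normalized* if it equals $e^x(s^2/2-t)$ plus terms of degree greater than $1$.

**Lemma 5 (reconstruction).** $\Omega$ is the only normalized solution of (A) and (B).

*Proof.* Suppose two normalized solutions differ. Let $e^{dx}\phi(s,t)$, with $d>1$, be the lowest-degree part of their difference. Let $e^{(d+1)x}\psi(s,t)$ be its part of degree $d+1$.

In degree $d$, equations (A) and (B) give $\phi_{st}=\phi_{tt}=0$. So $\phi$ is a nonzero multiple of $s^{3d-1}$, with $3d-1\ge3$. In degree $d+1$ they give
$$\psi_{st}=d^2\phi+(s^2/2-t)\phi_{ss}-2d\,s\,\phi_s,\qquad \psi_{tt}=d\cdot\phi_s.$$
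Computing $\psi_{stt}$ from each equation gives $(d+1)\phi_{ss}=0$, a contradiction. ∎

The last step uses the nonzero interior invariant $\chi^1_0=1$, which supplies the term $-te^x$.

For $\sigma\in\mathbb C$, consider the following system for a row vector $\xi(z,x,t)$ on the set where $U$ is invertible:
$$\partial_v\xi=\xi\,(\sigma-\Theta)\,U^{-1}\mathsf C_v. \tag{$L_\sigma$}$$
This is Dubrovin's second structure connection. It is integrable, because by (7) it gives
$$\partial_w\partial_v\xi=\xi(\sigma-\Theta)U^{-1}\big[(\sigma-1-\Theta)U^{-1}\mathsf C_w\mathsf C_v+\partial_w\mathsf C_v\big],$$
which is symmetric in $v$ and $w$.

**Proposition 6.** The series $\Omega$ converges near the origin. Let $s=S(z,x,t)$ be the inverse function of $z=\Omega_s(s,x,t)$. Then $\omega=dS$ solves $(L_{-1/2})$, and $S=-2\omega(E)$. Moreover,
$$\Gamma_{xtt}\Omega_{xx}-\Omega_{sx}\Omega_{tt}=(\Gamma_{xxt}-\Omega_{st})\Omega_{xt}. \tag{C}$$

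*Proof.* We construct a normalized solution with these properties and then apply Lemma 5.

At the origin, $h*h=p$ and $h*p=\mathbf 1$. So $U$ is invertible there, with $U^{-1}\mathbf 1=p/\mu$. Let $\xi$ be the holomorphic solution of $(L_{1/2})$ with $\xi(0)=(0,0,1)$, and put $\mathcal G=2\xi(E)$. Then
$$\partial_v\mathcal G=2\xi(\Theta v)+2\xi\big((\tfrac12-\Theta)v\big)=\xi(v).$$
So $d\mathcal G=\xi$ and $E\mathcal G=\mathcal G/2$.

Define $S=\mathcal G_z$ and $\omega=dS=\xi(\frac12-\Theta)U^{-1}$. Differentiating in $z$ shows that $\omega$ solves $(L_{-1/2})$ and that $ES=-S/2$. Also
$$\partial_v\partial_w\mathcal G=\omega(v*w).$$

At the origin, $S=0$ and $S_z=1$. So we may solve $S(Z,x,t)=s$ for a holomorphic function $Z(s,x,t)$. Put
$$\tilde\Omega=sZ-\mathcal G(Z,x,t),\qquad \varphi=\omega/\omega(\mathbf 1)=(1,-Z_x,-Z_t).$$
Then $\tilde\Omega_s=Z$, and the chain rule gives
$$Z_s\,\tilde\Omega_{vw}=\varphi(v)\varphi(w)-\varphi(v*w). \tag{10}$$
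Here $\tilde\Omega_{vw}$ is the Hessian in $(x,t)$, extended by zero when one argument is $\mathbf 1$.

The case $v=w=h$ of (10) is (A). Equation (10) also gives
$$Z_s\big(\tilde\Omega_{u,\,v*w}+\varphi(u)\tilde\Omega_{vw}\big)=\varphi(u)\varphi(v)\varphi(w)-\varphi(u*v*w),$$
whose right side is symmetric in $u,v,w$. Comparing $(p,h,h)$ with $(h,h,p)$ gives (B). Comparing $(h,p,p)$ with $(p,h,p)$ gives (C).

Finally, $E\mathcal G=\mathcal G/2$ implies
$$(\mu\partial_x-t\partial_t-\tfrac s2\partial_s)\tilde\Omega=\tilde\Omega/2.$$
At the origin we have $\tilde\Omega=\tilde\Omega_s=0$, $\tilde\Omega_{ss}=1$ and $\tilde\Omega_t=-1$. So $\tilde\Omega$ is normalized, and $\tilde\Omega=\Omega$. ∎

## 6. Proof of Theorem 1

Set $t=1$ and $Z(x,s)=\Omega_s(s,x,1)$. By homogeneity, Proposition 6 applies near $s=0$ when $\operatorname{Re}x\ll0$.

At $s=0$, put $B=\Omega_s$, $V=-\Omega_x$ and $T=-\Omega_t$. By (2),
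$$B=\sum_{d\text{ even}}\frac{|\chi_1^d|}{l!}e^{dx},\qquad V=\sum_{d\text{ odd}}d\,\frac{|\chi_0^d|}{l!}e^{dx},\qquad T=\sum_{d\text{ odd}}l\,\frac{|\chi_0^d|}{l!}e^{dx}.$$
In the last two sums $d\le l\le\mu d$. Hence $0<V\le T\le\mu V$ for real $x$ in the domain of convergence.

At $s=0$ we also have
$$-\Omega_{xt}=T'=\mu V'-\tfrac12V,\qquad -\Omega_{tt}=\mu(T'-T),\qquad \Omega_{st}=\mu B'-B. \tag{11}$$
Introduce
$$L=\mu^2+\alpha+B,\qquad K=\beta+\mu B=\mu L-\kappa,\qquad D=2\mu TL-KV.$$
Substituting (11) into (B) and (C) gives
$$LV'=\tfrac12(\mu+L')V+\mu T,\qquad KV'=\tfrac12(b+B)V+\mu TB'. \tag{12}$$
Eliminate $V'$, using $L'=a+B'$, $b=\mu a-\alpha$ and $\kappa a=\Pi$. The result, in two equivalent forms, is
$$DB'=2\mu TK-(\gamma+B^2)V,\qquad D(\mu-B')=2\mu\kappa T+Q(B)V. \tag{13}$$

### Step 1. The series $B,B',V,T$ converge absolutely for $\operatorname{Re}x\le x_c$

Let $x_0\le x_c$ be maximal such that all four converge for real $x<x_0$. Work on the real interval $[x_0-1,x_0)$.

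There $K\le\mu L$, so $D\ge\mu LV$, which is bounded away from zero. Since $B'\ge0$, equation (13) gives
$$B^2\le2\mu^2(\beta+\mu B).$$
Hence $B$ and $L$ are bounded. By (12),
$$V'/V\le L'/(2L)+C,$$
so $V$ and $T$ are bounded. Then $B'$ is bounded by (13). The coefficients are nonnegative, so all four series converge absolutely at $x_0$.

Suppose $x_0<x_c$. Then (13), the first equation of (12), and the formula for $T'$ in (11) form an ODE for $(B,V,T)$ that is holomorphic at the limit point. All the series therefore continue past $x_0$, contradicting Pringsheim's theorem. Hence $x_0=x_c$.

### Step 2. There is no other singularity on the closed disc

Let $\operatorname{Re}x_1\le x_c$ and $e^{2x_1}\ne X_c$. We claim that $Z$, as a germ along $s=0$, continues holomorphically along the half-line $x_1+(-\infty,0]$. It suffices to assume that $Z$ has been continued along the open half-line, and to extend it to $x_1$.

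Put $z_1=B(x_1)$ and take a small neighbourhood $\mathcal U$ of $(x_1,z_1)$. Choose $x_2$ on the open half-line so that $(x,B(x))\in\mathcal U$ for $x\in[x_2,x_1]$, and so that $\Delta(B)$ and $Z_s(x,0)$ are nonzero at $x_2$. This is possible because neither function vanishes identically.

By analytic continuation of Proposition 6, near $(x_2,0)$ we have
$$S(x,Z(x,s))=s,\qquad S=-2\omega(E),\qquad S_z=\omega(\mathbf 1),$$
where $\omega$ is a nonzero local solution of $(L_{-1/2})$ on $t=1$. Along the curve $z=B(x)$,
$$\omega=S_z\cdot(1,\,-B',\,B-\mu B'). \tag{14}$$

**Case 1: $\omega$ extends holomorphically to $\mathcal U$, with $\omega(x_1,z_1)\ne0$.** By linearity, this case holds whenever $\Delta(z_1)\ne0$ at $x_1$.

By Step 1, $B'$ is bounded, so (14) forces $S_z(x_1,z_1)\neq0$. The implicit function theorem now extends $Z$.

**Case 2: $z_1=\zeta(x_1)$ for a root $\zeta$ of $\Delta$.** This root is simple by Lemma 4. Put $w=z-\zeta(x)$, and take $\mathcal U$ to be a polydisc in $(x,w)$. Then $U^{-1}=P/w+(\text{holomorphic})$, where $P$ is a self-adjoint projector of rank one.

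The $z$-equation of $(L_{-1/2})$ has residue $(-\frac12-\Theta)P$. Since $\Theta$ is skew-adjoint, $\operatorname{tr}(\Theta P)=0$. So the residue has rank one and trace $-\frac12$. It is therefore diagonalizable with eigenvalues $0,0,-\frac12$.

The local theory of regular singular systems, with $x$ as a holomorphic parameter, gives
$$\omega=k_1(x)\,y_1+k_2(x)\,y_2+k_3(x)\,w^{-1/2}y_3.$$
Here the $k_i$ are holomorphic, and the $y_i(x,w)$ are the rows of an invertible holomorphic matrix. The last summand is the part of $\omega$ that is odd under monodromy, so it also solves $(L_{-1/2})$.

Suppose first that $k_3(x_1)=0$. Then this summand vanishes at the regular points $(x_1,w)$, $w\neq0$, and hence identically. So $\omega$ is holomorphic. Since $\omega\not\equiv0$, the same reasoning shows that $(k_1,k_2)(x_1)\ne0$. We are then in Case 1.

Suppose now that $k_3(x_1)\ne0$. At $w=0$, the row $y_3$ is a left eigenvector of the residue with nonzero eigenvalue, so $y_3=y_3P$. The projector $P$ is multiplication by the idempotent $P\mathbf 1$, which spans its image. Hence $y_3(\mathbf 1)\ne0$ at $w=0$. From $S=-2\omega(E)$ and $S_z=\omega(\mathbf 1)$ we obtain
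$$S=S_1(x,w)+w^{1/2}S_2(x,w),\qquad S_2(x_1,0)\ne0,$$
with $S_1,S_2$ holomorphic.

The function $w=Z(x,s)-\zeta(x)$ therefore satisfies the holomorphic equation
$$\big(s-S_1(x,w)\big)^2-w\,S_2(x,w)^2=0$$
near $(x_2,0)$, and hence along $[x_2,x_1)$. Letting $x\to x_1$ with $s=0$ gives $S_1(x_1,0)=0$. At the limit point, the $w$-derivative of the left side is then $-S_2(x_1,0)^2\neq0$. The implicit function theorem again extends $Z$.

### Step 3. Admissibility

At $X_c$, the cubic $\Delta=(z+\mu^2+\alpha)Q(z)$ has only one real root, by Lemma 4. So $Q>0$ on $\mathbb R$, and
$$Q(B)>0,\qquad \Delta(B)=L\,Q(B)>0\qquad\text{at }X_c. \tag{15}$$

The entries of $\kappa\mathsf C_h$ are holomorphic in $\alpha$, because $\kappa a=\Pi$. In the variables $(\alpha,z)$, the system $(L_{-1/2})$ is therefore holomorphic at $(\alpha_c,B(x_c))$. The argument of Case 1 shows that $Z$, and also $Z_x=-\omega(h)/\omega(\mathbf 1)$, are holomorphic in $(\alpha,s)$ at $(\alpha_c,0)$.

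Together with Step 2, this proves that
$$\partial_s^r\Omega_x\big|_{s=0}=\partial_s^{r-1}Z_x(x,0)$$
is admissible for every $r\ge1$.

For $r=0$, equation (A) reads
$$-Z_s(x,0)\,V'=B'^2+(\mu+a)B'-B-b.$$
So $V'$ is meromorphic at each boundary point other than $X_c$, and $dV/d\alpha$ is meromorphic at $\alpha_c$. Since $V$ is bounded by Step 1, there are no poles. Thus $V$ is admissible. By (11), so is $T$.

### Step 4. The leading constants

All quantities in this step are evaluated at $X_c$. There $K=\mu L$ and $D=\mu L(2T-V)>0$.

Since $B'$ is bounded, $\dot B=0$. By (5), it follows that $\dot L=1$, $\dot K=2\mu$ and $\frac{d}{d\alpha}Q(B)=\mu^2$. Multiplying (12) and (11) by $dx/d\alpha$ gives
$$\dot V=\frac V{2L}>0,\qquad \dot T=\frac{\mu V}{2L}. \tag{16}$$

Let $N=2\mu\kappa T+Q(B)V$, so that $B'=\mu-N/D$ by (13). Using $\mu=\frac32$, we compute
$$\dot D=\mu^2V+2\mu T-2\mu V-\tfrac12\mu V=\frac DL,$$
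$$\dot N=-2\mu^2T+\mu^2V+\frac{Q(B)V}{2L}=-\frac{\mu D}L+\frac N{2L}.$$
Therefore, by (15),
$$\frac{dB'}{d\alpha}(\alpha_c)=\frac\mu L+\frac{Q(B)V}{2LD}>0. \tag{17}$$

The coefficient of $e^{dx}$ in $\partial_s^r\Omega_x|_{s=0}$ is $(-1)^l\,d\,\chi^d_r/l!$. So (6) gives real constants $\tilde c_r$ with
$$(-1)^l\chi^d_r=\big(\tilde c_r+O(1/d)\big)\,l!\,X_c^{-d/2}d^{-5/2}.$$
By (16) and (17), both $\tilde c_0$ and $\tilde c_1$ are nonzero.

Stirling's formula gives $8^d\,l!^2=(C+O(1/d))(3d-1)!\,d^{1/2-r}$. Combined with (1), this yields
$$l!\,X_c^{-d/2}d^{-5/2}=(C+O(1/d))\sqrt{N_d/d^{\,r+1}}.$$
The parity of $l+(d-1)(d-2)/2$ depends only on $r$, so the formula of Theorem 1 follows. The nonzero constants $c_0$ and $c_1$ are positive by (2). ∎

## 7. Totally real configurations: proof of Theorem 3

### 7.1. The closed formula

At $t=0$ we have $h*h=p$ and $h*p=e^{2x}\mathbf 1$. The system $(L_{-1/2})$ then gives $S_{xx}=S_{zt}$ and $S_{xt}=e^{2x}S_{zz}$. Hence $S_{xxx}=e^{2x}S_{zzz}$.

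Homogeneity gives $S_x=-\frac13(2z\partial_z+1)S$ at $t=0$. So $y(z)=S(z,0,0)$ satisfies
$$27\,\partial_z^3y+(2z\partial_z+1)^3y=0. \tag{18}$$
The function $y$ is the inverse of $g(s)=\Omega_s(s,0,0)=s+O(s^4)$, so $y=z+O(z^4)$. Solving (18) term by term gives $y=f$.

For example, inverting $z-z^4/4!+27z^7/7!-3375z^{10}/10!$ returns the known values $W_1,\dots,W_4=1,1,8,240$.

### 7.2. A modular parametrization

Write $\tau=-\frac12+iu$, $q=e^{2\pi i\tau}$ and $\rho=e^{2\pi i/3}$. Let $E_2,E_4,E_6$ be the Eisenstein series. On the upper half-plane define
$$H=e^{\pi i/6}\eta^4=e^{-\pi u/3}\prod_{n\ge1}(1-q^n)^4,\qquad F=-2\pi(\tau^2+\tau+1)H,\qquad J=\frac{E_4}{8H^2}.$$
Then $F=2\pi(u^2-\frac34)H$ and $J^3=-j/512$.

**Lemma 7.** Near $\tau=\rho$ we have $F=f(J)$.

*Proof.* Direct substitution shows that (18) has the solution
$$z^{-1/2}\,{}_3F_2\Big(\tfrac16,\tfrac12,\tfrac56;1,1;-\frac{27}{8z^3}\Big).$$
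We use the classical identity $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728/j)$ [Z, §5.4] and Clausen's formula for its square. They show that at $z=J$ this solution is a constant multiple of $H$.

The group $SL_2(\mathbb Z)$ multiplies $J$ by cube roots of unity, and these preserve (18). The form $H$ has weight $2$ with a character, so its transforms span the multiples of $H$ by polynomials in $\tau$ of degree at most $2$. Hence $F$, as a function of $J$, solves (18).

Both $F$ and $J$ have simple zeros at $\rho$, and both are eigenfunctions of the order-three stabilizer of $\rho$. So $F\in J\,\mathbb C[[J^3]]$, and $F$ is a constant multiple of $f(J)$.

At $\rho$ we have $E_4=0$, $E_6^2=1728H^6$ and $E_6>0$, so $E_6=24\sqrt3H^3$. Ramanujan's identity gives $dE_4/du=2\pi E_6/3$ there. Thus
$$dJ/du=2\pi\sqrt3\,H=dF/du$$
at $\rho$, and the constant is $1$. ∎

The function $F$ is positive for real $u>\sqrt3/2$ and tends to zero at both ends of this interval. Let $u_0$ be a point where it attains its maximum $R$.

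**Lemma 8.** $F$ has exactly three critical points with $|F|\le R$. They are the images of $-\frac12+iu_0$ under the stabilizer of $\rho$. They are nondegenerate, and $u_0>1.7$.

*Proof.* Write a critical point as $A\tau$, with $A=(a_{ij})\in SL_2(\mathbb Z)$ and $\operatorname{Im}\tau\ge\sqrt3/2$.

Up to a constant of modulus $2\pi$, the function $F\circ A$ equals $P_AH$. Here $P_A$ is an integral quadratic polynomial of discriminant $-3$, whose leading coefficient $k=a_{11}^2+a_{11}a_{21}+a_{21}^2$ is odd and positive.

Write $\tau=\tau_0+iv$, where $\tau_0$ is the real part of the roots of $P_A$, and put $\varepsilon=3/(4k^2)$. Then $P_A=-k(v^2-\varepsilon)$. Since $d\log H/dv=-\pi E_2/3$, the critical point equation is
$$v=\Psi(v):=\frac\varepsilon v+\frac6{\pi E_2}.$$

We have $|E_2-1|\le24|q|/(1-|q|)^3<0.11$ and $\operatorname{Re}(\varepsilon/v)>0$. So every solution satisfies
$$\operatorname{Re}v>6/(1.11\pi)>1.7.$$
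On the half-plane $\operatorname{Re}v\ge1.7$ we have $|q|<2.4\cdot10^{-5}$, and therefore
$$|E_2-1|<6\cdot10^{-4},\qquad |dE_2/dv|<0.004,\qquad |d\Psi/dv|<\tfrac12.$$
For each $A$ there is thus at most one solution, and it is a nondegenerate critical point.

If $k=1$, an integer translation of $\tau$ makes $P_A=\tau^2+\tau+1$. Then $A$ fixes $\rho$, and the solution is $v=u_0$. Note that
$$R/2\pi\le1.01\max_{u>0}u^2e^{-\pi u/3}<\tfrac12.$$

If $k\ge3$, then $\varepsilon\le\frac1{12}$, so $|v-6/\pi|<0.052$. Hence $1.85<\operatorname{Re}v<1.97$, and
$$|F(A\tau)|/2\pi\ge0.99\cdot3\,\big(1.85^2-\tfrac1{12}\big)\,e^{-1.97\pi/3}>1.$$
So $|F(A\tau)|>R$. ∎

### 7.3. The asymptotics

Let $\tau(s)$ be the branch of $F^{-1}$ with $\tau(0)=\rho$. By Lemma 7, $g(s)=J(\tau(s))$.

By Lemma 8, $\tau(s)$ is holomorphic along $[0,R)$ and has a square-root singularity at $R$. The derivative of $J$ does not vanish at $-\frac12+iu_0$, since this is not an elliptic point. So near $R$, the function $g$ is a convergent series in $\sqrt{R-s}$ with nonzero linear coefficient.

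Since $W_d>0$ [IKS1], Pringsheim's theorem shows that $g$ has radius of convergence $R$. As $g$ is bounded on $[0,R)$, it converges absolutely for $|s|\le R$.

Now suppose $\tau(s)$ has been continued along a segment $[0,s_1)$ with $|s_1|\le R$. Then $j(\tau(s))=-512\,g(s)^3$ has a finite limit as $s\to s_1$. The map $j$ is the quotient by a properly discontinuous action, so $\tau(s)$ tends to a point $\tau_1$ of the upper half-plane, with $F(\tau_1)=s_1$. Unless $s_1^3=R^3$, Lemma 8 shows that $\tau_1$ is not critical. Then $\tau(s)$ and $g$ continue through $s_1$.

Thus $g(s)/s$, as a series in $s^3$, has exactly one singularity on its circle of convergence, and it is of square-root type. The transfer theorem gives
$$\frac{W_d}{(3d-2)!}=(C+O(1/d))\,R^{-3d}d^{-3/2},$$
which is the stated formula.

Finally, $\kappa(X_c)=0$ implies $\frac12X_c+\frac8{15}X_c^2+\frac25X_c^3\le\frac{27}8$. So $X_c<2$ and $\varrho<16$. Evaluating $F$ at $u=9/4$ gives $R>2.52$, so $R^3>16>\varrho$. ∎
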